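\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Wh}{Wh}
\def\A{\mathbb{A}}
\def\K{\mathbb{K}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\op{\mathrm{op}}

\begin{document}
\title[Twisted Jacquet modules: duality and descent]{Twisted Jacquet modules of general linear groups: duality and descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
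A nilpotent orbit of $\GL_n$ attaches to each representation a twisted Jacquet module, which is a representation of the centralizer of the orbit. We prove a duality for these modules, valid for all irreducible representations and all orbits over a $p$-adic field. It replaces the partition and the Zelevinsky multisegment by their complements. We deduce that every such module is zero, irreducible or of infinite length, decide which case occurs, and compute the irreducible ones. The duality also holds for the Fourier coefficients of global Speh representations, and has an analog for division algebras.
\end{abstract}
\maketitle

\section*{Introduction}

Twisted Jacquet modules serve two purposes in the theory of automorphic forms. When such a module is one dimensional it provides a model, and with it an Euler product. When it is an irreducible representation of the stabilizer of the character, it provides a descent to a smaller group. The $(k,c)$ models of the generalized doubling method \cite{CFGiK} are of the first kind. Cai, Friedberg, Gourevitch and Kaplan \cite[Theorem~4]{CFGoK} showed that for a generic representation $\tau$ of $\GL_k$, the module of the Speh representation $\rho_c(\tau)$ at its maximal orbit $(k^c)$ is one dimensional. Here we study all orbits and all irreducible representations.

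Let $F$ be a $p$-adic field. For a partition $\lambda$ of $n$ and a representation $\pi$ of $\GL_n=\GL_n(F)$, let $J_\lambda(\pi)$ be the generalized Whittaker module, regarded as a representation of the reductive centralizer of the orbit. Write $J_{a,b}$ when $\lambda=(a^b)$; the centralizer is then $\GL_b$. It is known when $J_\lambda(\pi)$ vanishes (\cite{MW1,GGS}). Our concern is its structure.

The first main result, Theorem~\ref{thm:duality}, is a duality. For Speh representations it reads
\begin{align*}
J_\lambda(\rho_c(\tau))\cong J_{\lambda^\flat}(\rho_{b-c}(\tau^\vee))\otimes(\omega_\tau\circ\det).
\end{align*}
Here $\lambda$ is any partition of $kc$ contained in the rectangle $(k^b)$, $\lambda^\flat$ is its complement in that rectangle, and $\omega_\tau$ is the central character. For an arbitrary irreducible representation one replaces the length $\ell$ of each Zelevinsky segment by $b-\ell$. The two sides live on groups of different ranks. When the right hand side lives on $\GL_0$, the statement is the uniqueness of $(k,c)$ models. When $\lambda^\flat$ is the zero orbit, it is the descent
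\begin{align*}
J_{k-1,kc}(\rho_{(k-1)c}(\tau))\cong\rho_c(\tau^\vee)\otimes(\omega_\tau\circ\det).
\end{align*}
Both formulas also hold over number fields, as equalities between spaces of Fourier coefficients.

The second main result, Theorem~\ref{thm:length}, finds all the descents of general linear groups over $F$. For irreducible $\pi$ and any $\lambda$, a nonzero module $J_\lambda(\pi)$ is either irreducible or of infinite length. Which of these holds depends only on $\lambda$ and the wave-front set of $\pi$, and in the irreducible case we give the multisegments.

The closest earlier work is that of Nadimpalli, Narayanan and Sheth \cite{NNS}. They proved the descent formula for cuspidal $\tau$ when $k=3$ and $c=1$, locally and globally, and observed that $J_{2,k}(\rho_2(\tau))$ has infinite length for $k>3$. They also proposed that the modules $J_{c,k}(\rho_c(\tau))$ and $J_{k-c,k}(\rho_{k-c}(\tau))$ are dual to each other, like exterior powers. We construct a nondegenerate invariant pairing between them in Proposition~\ref{prop:pairing}. In Theorem~\ref{thm:division} we prove the corresponding duality for division algebras of any degree, the cubic case being the main result of \cite{NNS}. The functor $J_{2,b}$ was studied on induced representations in \cite{HV} and its vanishing in \cite{Deng}. Related modules for classical groups were computed in \cite{Hou}.

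Our basic tool is the exchange of roots of \cite[\S~7.1]{GRS}, applied while the grading is deformed as in \cite{GGS}. In this form it is an analog of reduction by stages for finite $W$-algebras (\cite{Mor,GJ}). Supercuspidal descents are identified by an unramified computation and strong multiplicity one, which is also the global method of \cite{NNS}. We do not treat the local archimedean case.

\section{Preliminaries}

Let $F$ be a non-archimedean local field of characteristic $0$ with a nontrivial additive character $\psi$. Representations are smooth and complex, not necessarily admissible. A character of $F^*$ is also viewed as a character of $\GL_n$ via $\det$, and $\nu=|\det|$. We write $\times$ for normalized parabolic induction and $r_{n_1,\ldots,n_s}$ for the normalized Jacquet functor. Partitions are ordered by dominance and padded with zeros when needed.

Let $U$ be a unipotent group with a character $\chi$, and let a group $H$ normalize both. Put $\delta_U(h)=|\det(\mathrm{Ad}(h)|\mathrm{Lie}\,U)|$. Then $J_{U,\chi}$ denotes the functor of $(U,\chi)$-coinvariants, with the action of $H$ twisted by $\delta_U^{-1/2}$. It is exact. A vector group $U$ acts trivially on $\pi$ if and only if $J_{U,\chi}(\pi)=0$ for all $\chi\neq1$.

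For an irreducible supercuspidal representation $\tau$ of $\GL_d$ and $\ell\geq0$, let $\rho_\ell(\tau)$ be the irreducible subrepresentation of $\tau\nu^{(1-\ell)/2}\times\cdots\times\tau\nu^{(\ell-1)/2}$. For $\ell=\ell'+\ell''$,
\begin{align}\label{eq:segment}
r_{d\ell',d\ell''}(\rho_\ell(\tau))=\rho_{\ell'}(\tau\nu^{-\ell''/2})\otimes\rho_{\ell''}(\tau\nu^{\ell'/2}),
\end{align}
and $r_{n',n''}(\rho_\ell(\tau))=0$ if $d\nmid n'$. A multisegment is a list $\m=((\tau_i,\ell_i))_{i=1}^t$, where $\tau_i$ is an irreducible supercuspidal representation of $\GL_{d_i}$. Lengths $\ell_i=0$ are allowed. Put
\begin{align*}
k(\m)=\sum_id_i,\qquad \omega_\m=\prod_i\omega_{\tau_i},\qquad \zeta(\m)=\rho_{\ell_1}(\tau_1)\times\cdots\times\rho_{\ell_t}(\tau_t).
\end{align*}
Let $\mu(\m)$ be the partition with parts $\mu_j=\sum_{\ell_i\geq j}d_i$, $j\geq1$. The reversed list is $\m^\op$, and $\m-n=((\tau_i,\ell_i-n))_i$. Representations attached to a list with a negative length are zero. We use the following results of \cite[\S\S~6--8]{Z}.
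\begin{itemize}
\item[(Z1)] Order $\m$ so that the real exponents of the $\tau_i$ weakly decrease, or so that those of the $\tau_i\nu^{(\ell_i-1)/2}$ do. Then the socle $Z(\m)$ of $\zeta(\m)$ is irreducible, occurs once in $\zeta(\m)$, and is the cosocle of $\zeta(\m^\op)$. It does not depend on the order chosen. Every irreducible representation is some $Z(\m)$.
\item[(Z2)] Each constituent $Z(\n)$ of $\zeta(\m)$ satisfies $\mu(\n)\leq\mu(\m)$. If $\m$ is the union of $\m_0$ and $\m_1$, then $Z(\m)$ is a constituent of $Z(\m_0)\times Z(\m_1)$.
\item[(Z3)] The derivatives of order $k(\m)$ of $\zeta(\m)$ and $Z(\m)$ are $\nu^{-1/2}\zeta(\m-1)$ and $\nu^{-1/2}Z(\m-1)$.
\end{itemize}
By (Z1), a nonzero subrepresentation of $\zeta(\m)$ which is also a quotient of $\zeta(\m^\op)$ equals $Z(\m)$. If $\tau=Z(((\tau_i,1))_i)$ is unitary, the Speh representation $\rho_c(\tau)$ of \cite{CFGoK} is $Z(((\tau_i,c))_i)$, see \cite{T1}.

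\section{Twisted Jacquet modules of diagrams}

\subsection{Definition}
A \emph{diagram} is a finite dimensional graded vector space $V=\oplus_{i\in\mathbb Z}V_i$ with an operator $f$ of degree $1$. For diagrams, $\Hom$ and $\Aut$ refer to maps of degree $0$ commuting with $f$. The \emph{row} $[p,q]$ is the Jordan block with one basis vector in each degree $p,\ldots,q$; it is zero if $q<p$. Every diagram is a direct sum of rows, whose lengths form a partition, the \emph{type} of $V$. Raising all degrees by $t$ gives a diagram $V(t)$. For nonzero rows,
\begin{align}\label{eq:hom}
\Hom([p,q],[p',q'])=\begin{cases}F& p'\leq p\leq q'\leq q,\\0&\text{otherwise.}\end{cases}
\end{align}

\begin{definition}
Let $U_V<\GL(V)$ consist of the elements $1+x$ with $x(V_i)\subset\oplus_{j<i}V_j$ for all $i$, and put $\psi_V(1+x)=\psi(\tr(fx))$. For a representation $\pi$ of $\GL(V)$, let $J_V(\pi)=J_{U_V,\psi_V}(\pi)$. This is a representation of $\Aut(V)$.
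\end{definition}

If $\lambda$ has $m_j$ parts equal to $j$, let $J_\lambda(\pi)$ be the restriction to $G_\lambda=\prod_j\GL_{m_j}$ of the module attached to $\oplus_j[1,j]\otimes F^{m_j}$. If $\lambda$ has been padded with $m_0$ zeros, $\GL_{m_0}$ acts trivially. For $\lambda=(a^b)$ we write $J_{a,b}$. The dual of $J_{k,c}(\pi)$ is the space of $(k,c)$ functionals of \cite{CFGoK}. Rescaling the spaces $V_i$ shows that $J_V$ is independent of $\psi$. Twisting $\pi$ by a character $\chi$ twists the action of $\GL_{m_j}$ by $\chi^j$.

\subsection{Moving rows}
Let $V=V'\oplus M$ be a direct sum of diagrams. Embed $R=\Hom(M,V')$ in $\Aut(V)$ by $z\mapsto1+z$. Every character of $R$ has the form $\psi_\varphi(z)=\psi(\tr(\varphi z))$, for a linear map $\varphi:V'\to M$ of degree $0$. Let $V^\varphi$ be the space $V'\oplus M(1)$ with the operator $f+\varphi$. It is a diagram, and an extension of $V'$ by $M(1)$. If this extension splits, even as one of ungraded $F[f]$-modules, then $\varphi=fg-gf$ for some $g$, and $\psi_\varphi=1$.

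\begin{lemma}\label{lem:move}
Assume $\Hom(V',M(1))=0$. Let $H$ be the centralizer of $\varphi$ in $\Aut(V')\times\Aut(M)$. Then $J_{R,\psi_\varphi}(J_V(\pi))\cong J_{V^\varphi}(\pi)$ as representations of $H$.
\end{lemma}
\begin{proof}
Let $X$ be the space of linear maps $M\to V'$ of degree $0$, and $Y$ be the space of linear maps $V'\to M$ of degree $-1$. Regard them as subgroups of $\GL(V)$ and put $C=U_V\cap U_{V^\varphi}$. Then $U_V=CY$ and $U_{V^\varphi}=CX$. If we raise the degrees in $M$ by $1/2$, then $X\oplus Y$ is the part of degree $-1/2$ of $\mathrm{End}(V)$, and $C$ corresponds to the degrees $\leq-1$. Hence $\psi_V$ and $\psi_{V^\varphi}$ agree on $C$, and $X$ and $Y$ normalize $C$ and this character. Its value on the commutator of $x\in X$ and $y\in Y$ is
\begin{align*}
\psi(\tr((fx-xf)y))=\psi(\tr(x(yf-fy))).
\end{align*}
The kernels of this pairing are $R$ and $\Hom(V',M(1))=0$. Thus $X/R$ and $Y$ are dual.

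Let $\sigma$ be the space of $(CR,\psi_{V^\varphi})$-coinvariants of $\pi$. The group $Y$ permutes simply transitively the characters of $X$ extending $\psi_\varphi$. Therefore $\sigma$ is the space of locally constant compactly supported functions from $Y$ to $J_{V^\varphi}(\pi)$, and integration over $Y$ identifies $\sigma_Y$ with $J_{V^\varphi}(\pi)$. The integration twists the unnormalized action of $H$ by $\delta_Y$. This twist is absorbed by the normalization, since $\delta_X=\delta_R\delta_Y^{-1}$.
\end{proof}

Call a diagram \emph{nested} if, of any two of its rows, the interval of degrees of one contains that of the other.

\begin{lemma}\label{lem:nested}
If $V$ is nested and of type $\lambda$, then $J_V(\pi)\cong J_\lambda(\pi)$ as representations of $G_\lambda$.
\end{lemma}
\begin{proof}
Let $M$ be the sum of the rows of length at least $j$, and $V'$ the sum of the others. If $V'\oplus M(1)$ is again nested, then $\Hom(M,V')=\Hom(V',M(1))=0$ by \eqref{eq:hom}, and Lemma~\ref{lem:move} applies with $\varphi=0$. Such a move changes a single offset between rows of consecutive lengths. So these moves and their inverses connect all nested diagrams of type $\lambda$.
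\end{proof}

Each $J_V$ is a degenerate Whittaker quotient in the sense of \cite{MW1,GGS}. Centering the rows, as nearly as parity allows, gives the generalized Whittaker quotient. The wave-front set of $Z(\m)$ is the closure of the orbit $\mu(\m)$ (\cite[II.2]{MW1}). Hence by \cite[Theorems~A, E]{GGS},
\begin{align}\label{eq:wf}
J_V(Z(\m))\neq0\ \Longrightarrow\ \mathrm{type}(V)\leq\mu(\m),\quad\text{and the converse holds if $V$ is nested.}
\end{align}

\begin{lemma}\label{lem:separate}
Let $V=V'\oplus M$. Assume that for all $t\geq1$ we have $\Hom(V',M(t))=0$, and that $J_W(\pi)=0$ for every extension $W$ of $V'$ by $M(t)$ which does not split over $F[f]$. Then $\Hom(M,V')$ acts trivially on $J_V(\pi)$, and as representations of $\Aut(V')\times\Aut(M)$,
\begin{align*}
J_V(\pi)\cong(J_{V'}\otimes J_M)(r_{\dim V',\dim M}(\pi))\otimes\prod_{t\geq0}\delta_{\Hom(M(t),V')}^{1/2}.
\end{align*}
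\end{lemma}
\begin{proof}
By Lemma~\ref{lem:move}, $J_{V'\oplus M(t)}(\pi)$ has no coinvariants for any nontrivial character of $\Hom(M(t),V')$. So this group acts trivially, and the module is $J_{V'\oplus M(t+1)}(\pi)\otimes\delta_{\Hom(M(t),V')}^{1/2}$. For large $t$ the degrees of $M(t)$ exceed those of $V'$, and then $J_{V'\oplus M(t)}=(J_{V'}\otimes J_M)\circ r_{\dim V',\dim M}$.
\end{proof}

\subsection{Representations of bounded width}
We say that $\pi$ has \emph{width} at most $k$ if $J_V(\pi)=0$ whenever $V$ has a row of length greater than $k$. By \eqref{eq:wf} and (Z2), $\zeta(\m)$ and $Z(\m)$ have width at most $k(\m)$.

\begin{lemma}\label{lem:full}
Let $V=V'\oplus K$, where $K=[1,k]\otimes F^n$ and $V'$ lies in the degrees $1,\ldots,k$. If $\pi$ has width at most $k$, then $\Hom(K,V')$ and $\Hom(V',K)$ act trivially on $J_V(\pi)$. If $k=k(\m)$, then as representations of $\Aut(V')\times\GL_n$,
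\begin{align*}
J_V(\zeta(\m))\cong J_{V'}(\zeta(\m-n))\otimes\omega_\m,\qquad J_V(Z(\m))\cong J_{V'}(Z(\m-n))\otimes\omega_\m.
\end{align*}
\end{lemma}
\begin{proof}
For $t\geq1$, $\Hom(V',K(t))=\Hom(K,V'(t))=0$ by \eqref{eq:hom}. The module $K$ is injective and projective over $F[f]/(f^k)$. So a nonsplit extension between $K$ and $V'$, in either direction, has a row longer than $k$. Lemma~\ref{lem:separate} now applies with $M=K$ and with $M=V'$, and gives the first assertion.

If $n=1$, Lemma~\ref{lem:separate} expresses $J_V(\pi)$ as $J_{V'}$ of the $k$-th derivative of $\pi$. Since $\Hom(K(t),V')=V'_{t+1}$, the twist on $\Aut(V')$ is $\nu^{1/2}$, which cancels the twist in (Z3). Comparing central characters shows that $\GL_1$ acts by $\omega_\m$. For general $n$, remove the rows of $K$ one at a time. This gives the formulas for $\Aut(V')$ and the diagonal torus of $\GL_n$. The root subgroups of $\GL_n$ act trivially, by the first assertion for a single row.
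\end{proof}

\begin{lemma}\label{lem:jacquet}
Let $a\geq1$ and $b=b'+b''$. If $\pi$ has width at most $a+1$, then
\begin{align*}
r_{b',b''}(J_{a,b}(\pi))\cong(J_{a,b'}\otimes J_{a,b''})(r_{ab',ab''}(\pi))\otimes(\nu^{b''}\otimes\nu^{-b'})^{(a-1)/2}.
\end{align*}
\end{lemma}
\begin{proof}
Put $V'=[1,a]\otimes F^{b'}$ and $M=[1,a]\otimes F^{b''}$. By Lemma~\ref{lem:move} the left hand side is $J_{V'\oplus M(1)}(\pi)$. Let $W$ be an extension of $V'$ by $M(t)$, $t\geq2$, on which $f^{a+1}=0$. Since $f$ is injective on $W_{a+1}=M(t)_{a+1}$, we get $f^aW_1=0$, so $W_1$ generates a complement of $M(t)$. Hence Lemma~\ref{lem:separate} applies to $V'\oplus M(1)$. Finally, $\Hom(M(t),V')$ is $\Hom(F^{b''},F^{b'})$ for $1\leq t\leq a-1$ and zero for $t\geq a$.
\end{proof}

The next proposition is the source of the complementary partitions.

\begin{proposition}\label{prop:compose}
Let $k\geq2$, let $\Omega$ be a representation of $\GL_{(k-1)N}$ of width at most $k$, and let $\lambda$ be a partition of $N$ with $m_j$ parts equal to $j$. If $\lambda_1>k$ then $J_\lambda(J_{k-1,N}(\Omega))=0$. Otherwise, as representations of $G_\lambda$,
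\begin{align*}
J_\lambda(J_{k-1,N}(\Omega))\cong J_{W_\lambda}(\Omega),\qquad W_\lambda=\bigoplus_{j=1}^k\big([1,k-j]\oplus[1,k]^{\oplus(j-1)}\big)\otimes F^{m_j}.
\end{align*}
\end{proposition}
\begin{proof}
Put $a=k-1$ and $\pi=J_{a,N}(\Omega)$. We grow the rows of $\lambda$ one box at a time. Let $1\leq i\leq k$ and let $B$, $A$ and $B_j$ ($i<j\leq k$) be vector spaces. Consider
\begin{align*}
V&=([1,1]\otimes B)\oplus([1,i]\otimes A)\oplus\bigoplus_j[1,j]\otimes B_j,\\
W&=([1,a]\otimes B)\oplus([i,a]\otimes A)\oplus\bigoplus_j[j,a]\otimes B_j\ \oplus\ [1,k]\otimes\Big(A^{\oplus(i-1)}\oplus\bigoplus_jB_j^{\oplus(j-1)}\Big),
\end{align*}
where $\dim V=N$. The group
\begin{align*}
\Gamma=\big((\GL(B)\times\GL(A))\ltimes\Hom(A,B)\big)\times\prod_j\GL(B_j)
\end{align*}
acts on both diagrams. Here $\Hom(A,B)$ acts through the maps $[1,i]\to[1,1]$ and $[i,a]\to[1,a]$. Suppose that
\begin{align}\label{eq:state}
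J_V(\pi)\cong J_W(\Omega)\quad\text{as representations of }\Gamma.
\end{align}
Assume $i<k$ and $B_{i+1}=0$. Write $B=B'\oplus A'$, and let $\varphi:B\to A$ vanish on $B'$ and map $A'$ isomorphically onto $A$. We claim that \eqref{eq:state} holds with $(i+1,B',A')$ in place of $(i,B,A)$. The new group $\Gamma'$ is the stabilizer of $\varphi$ in $\GL(B)\times\GL(A)\times\prod_j\GL(B_j)$.

Apply Lemma~\ref{lem:move} to $V$ with $M=[1,i]\otimes A$ and $\varphi$ placed in degree $1$. Apply it also to $W$ with $M=[i,a]\otimes A$ and $\varphi$ placed in degree $i$. By \eqref{eq:hom}, in both cases the hypothesis holds and $R=\Hom(A,B)$, with the same character $\psi_\varphi$. Hence $J_{V^\varphi}(\pi)\cong J_{W^\varphi}(\Omega)$ as representations of $\Gamma'$. The diagram $V^\varphi$ is the new $V$, with the required action.

In $W^\varphi$ the rows attached to $A'$ and $A$ have merged into $E\otimes A'$. The diagram $E$ has the basis $u_1,\ldots,u_a,w_{i+1},\ldots,w_k$ of $[1,a]\oplus[i+1,k]$, except that now $u_i\mapsto u_{i+1}+w_{i+1}$ (with $u_k=0$). Thus $E=[1,k]\oplus[i+1,a]$, the summands being generated by $u_1$ and $u_{i+1}$. So $W^\varphi$ is the new $W$. The subgroup $\Hom(A',B')<\Gamma'$ acts through the quotient map $E\to[1,a]$. On $[i+1,a]$ this map is the required inclusion. Its restriction to $[1,k]$ contributes automorphisms which act trivially on $J_{W^\varphi}(\Omega)$, by Lemma~\ref{lem:full}. The claim follows.

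Now \eqref{eq:state} holds by definition when $B=F^N$ and the other spaces are zero. Treat the distinct parts $j\geq2$ of $\lambda$ in decreasing order. For each, split a space $A$ of dimension $m_j$ off $B$ and set $i=1$; this only restricts the group. Apply the claim $j-1$ times and rename $A$ as $B_j$. At the end $J_V=J_\lambda$, while $W$ is nested and of the same type as $W_\lambda$, so Lemma~\ref{lem:nested} gives the formula. If $\lambda_1>k$ we reach $i=k$, where $\Hom(A,B)$ acts trivially on $W$. The next coinvariants of $J_V(\pi)$ then vanish, and so do all the later ones.
\end{proof}

\subsection{Induced representations}
We need one case of the geometric lemma. Let $V=[1,a]\otimes B$ with $B=F^b$. Let $B_1\subset B$ be a subspace with stabilizer $Q<\GL(B)$, let $1\leq p\leq a$, and consider the subdiagram
\begin{align}\label{eq:E}
E=[p,a]\otimes B_1+[p+1,a]\otimes B\subset V.
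\end{align}

\begin{lemma}\label{lem:induced}
Let $\pi_1$ and $\pi_2$ be representations of $\GL(E)$ and $\GL(V/E)$. Assume $J_{E'}(\pi_1)\otimes J_{V/E'}(\pi_2)=0$ for every subdiagram $E'$ of dimension $\dim E$ outside the $\GL(B)$-orbit of $E$. Then
\begin{align*}
J_{a,b}(\pi_1\times\pi_2)\cong\Ind_Q^{\GL(B)}\big(J_E(\pi_1)\otimes J_{V/E}(\pi_2)\big).
\end{align*}
\end{lemma}
\begin{proof}
Realize $\pi_1\times\pi_2$ on sections over the Grassmannian of $V$, and filter it as in \cite[\S~5]{BZ}. Each $U_V$-orbit contains a unique graded subspace $E'$. The orbit contributes only if $\psi_V$ is trivial on $U_V\cap(1+\Hom_F(V/E',E'))$, that is, only if $fE'\subset E'$. The contribution is then $J_{E'}(\pi_1)\otimes J_{V/E'}(\pi_2)$, twisted by the same modulus character as for the ordinary Jacquet functor. This character is $\delta_L^{1/2}$, where $L$ is the space of linear maps $V/E'\to E'$ of degree $0$. The graded subspaces with the dimensions of $E$ form the orbit $\GL(B)/Q$, and for $E'=E$ the group $L$ is the unipotent radical of $Q$.
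\end{proof}

\section{The descent of Speh representations}

\subsection{The local computation}
For an irreducible supercuspidal representation $\tau$ of $\GL_d$, put
\begin{align*}
\widetilde\tau=J_{d-1,d}(\rho_{d-1}(\tau))\otimes\omega_\tau^{-1}.
\end{align*}
If $d=1$, then $\widetilde\tau=\tau^{-1}$. We will see in Proposition~\ref{prop:dual} that always $\widetilde\tau\cong\tau^\vee$.

\begin{lemma}\label{lem:one}
The representation $\widetilde\tau$ is irreducible and supercuspidal, and for all $c$,
\begin{align*}
J_{d-1,dc}(\rho_{(d-1)c}(\tau))\cong\rho_c(\widetilde\tau)\otimes\omega_\tau.
\end{align*}
\end{lemma}
\begin{proof}
For $d=1$ both sides are trivial, so let $d\geq2$. Denote the left hand side by $X_c$. By Lemma~\ref{lem:jacquet} and \eqref{eq:segment}, $r_{n',n''}(X_c)=0$ unless $d\mid n'$. Since $d(d-2)-(d-1)^2=-1$, they also give
\begin{align}\label{eq:Xc}
r_{dc',dc''}(X_c)\cong X_{c'}\nu^{-c''/2}\otimes X_{c''}\nu^{c'/2}.
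\end{align}
By Proposition~\ref{prop:compose}, $X_c$ has no Whittaker functional if $c>1$. The Whittaker module of $X_1$ is $J_{d,d-1}(\rho_{d-1}(\tau))$, which is one dimensional by Lemma~\ref{lem:full}. Every irreducible subquotient of $X_1$ is supercuspidal, hence generic. Therefore $X_1$ is irreducible.

Likewise, a Jacquet module of $X_c$ other than $r_{d,\ldots,d}(X_c)$ has no supercuspidal subquotient. So $r_{d,\ldots,d}$ does not vanish on any nonzero subquotient of $X_c$. By \eqref{eq:Xc}, $r_{d,\ldots,d}(X_c)$ is the irreducible representation $X_1\nu^{(1-c)/2}\otimes\cdots\otimes X_1\nu^{(c-1)/2}$. Thus $X_c$ is irreducible, and $X_c\cong\rho_c(X_1)$ by Frobenius reciprocity.
\end{proof}

\begin{lemma}\label{lem:product}
Let $c_1,\ldots,c_t\geq0$, $N=\sum_id_ic_i$, $\n=((\tau_i,N-c_i))_{i=1}^t$ and $k=k(\n)$. Then
\begin{align*}
J_{k-1,N}(\zeta(\n))\cong\big(\rho_{c_t}(\widetilde\tau_t)\times\cdots\times\rho_{c_1}(\widetilde\tau_1)\big)\otimes\omega_\n.
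\end{align*}
\end{lemma}
\begin{proof}
We argue by induction on $t$, the case $t=1$ being Lemma~\ref{lem:one}. Let $t\geq2$, write $(\tau,d,c)=(\tau_1,d_1,c_1)$, and let $\n'$ consist of the remaining segments. Put $\pi_1=\rho_{N-c}(\tau)$, $\pi_2=\zeta(\n')$, $p=k-d$ and $V=[1,k-1]\otimes B$ with $B=F^N$.

Let $E\subset V$ be a subdiagram with $J_E(\pi_1)\otimes J_{V/E}(\pi_2)\neq0$. Since $\pi_1$ has width at most $d$, $E_i=0$ for $i<p$. Since $\pi_2$ has width at most $p$, $E_i=V_i$ for $i>p$. Hence $E$ is of the form \eqref{eq:E}, and counting dimensions gives $\dim B_1=N-dc$. Put $B_2=B/B_1$. Then
\begin{align*}
E\cong([p,k-1]\otimes B_1)\oplus([p+1,k-1]\otimes B_2),\qquad V/E\cong([1,p-1]\otimes B_1)\oplus([1,p]\otimes B_2).
\end{align*}
Lemma~\ref{lem:full} applies to both diagrams, after a shift of degrees for $E$. It shows that the unipotent radical of $Q$ acts trivially on both modules, and that as representations of $\GL(B_1)\times\GL(B_2)$,
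\begin{align*}
J_E(\pi_1)&\cong\omega_\tau\otimes J_{d-1,dc}(\rho_{(d-1)c}(\tau)),\\
J_{V/E}(\pi_2)&\cong J_{p-1,N-dc}(\zeta(\n'-dc))\otimes\omega_{\n'}.
\end{align*}
Now apply Lemma~\ref{lem:induced}, Lemma~\ref{lem:one} and the induction hypothesis.
\end{proof}

\subsection{Fourier coefficients}\label{sec:global}
Let $\K$ be a number field with ring of adeles $\A$. In this subsection $\tau$ is an irreducible unitary cuspidal representation of $\GL_k(\A)$, $k\geq2$. We let $\rho_c(\tau)$ be the space of smooth vectors of the Speh representation in the discrete spectrum, regarded as a space of functions. We recall two standard facts.
\begin{itemize}
\item[(G1)] Let $\xi$ be a smooth function of uniform moderate growth on $\GL_{kc}(\K)\backslash\GL_{kc}(\A)$. It belongs to $\rho_c(\tau)$ if and only if its cuspidal components vanish along all standard parabolic subgroups except that of type $(k^c)$, and its constant term along the latter lies in $\tau\nu^{(1-c)/2}\times\cdots\times\tau\nu^{(c-1)/2}$. Indeed, such a function is determined by this constant term and is square integrable modulo the center (\cite[I.3.4, I.4.11]{MW3}), so the classification of \cite{MW2} applies.
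\item[(G2)] A nonzero subspace of the smooth vectors of an irreducible automorphic representation is the whole space, if it is stable under convolution by Schwartz functions (\cite[\S~11.8]{W}).
\end{itemize}
They imply that \eqref{eq:segment} holds for normalized constant terms, with the completed tensor product, and hence that the analog of (Z3) holds for $\rho_c(\tau)$.

Let $V$ be a diagram over $\K$. Let $\mathcal A$ be a space of smooth functions on $\GL(V)(\K)\backslash\GL(V)(\A)$, which is a continuous equivariant image of a smooth representation of moderate growth. Define $J_V(\mathcal A)$ to be the space of functions
\begin{align*}
h\mapsto\delta_{U_V}^{-1/2}(h)\int_{U_V(\K)\backslash U_V(\A)}\xi(uh)\psi_V^{-1}(u)\,du,\qquad \xi\in\mathcal A,\quad h\in\Aut(V)(\A).
\end{align*}

Lemma~\ref{lem:move} then holds as an equality of spaces of functions on $H(\A)$. To see this, let $\xi^X$ and $\xi^Y$ be the unnormalized coefficients of $\xi$ along $CX$ and $CRY$. Expand the coefficient along $CR$ in a Fourier series on $X/R$ and integrate over $Y(\K)\backslash Y(\A)$. This gives $\xi^Y(g)=\int_{Y(\A)}\xi^X(yg)\,dy$. By \cite{DM}, $\xi$ is a finite sum of vectors $\int\alpha(x)\,x\cdot\xi_0\,dx$ with $\alpha\in C_c^\infty(X(\A))$ and $\xi_0\in\mathcal A$. For such a vector, $\xi^X(hy)=\widehat\alpha(y)\xi_0^X(hy)$ for all $h\in H(\A)$, where $\widehat\alpha(y)=\int\alpha(x)\psi_{V^\varphi}(yxy^{-1})\,dx$ is a Schwartz function. Hence
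\begin{align*}
\xi^Y(h)=\delta_Y(h)\,\xi_1^X(h),\qquad \xi_1=\int_{Y(\A)}\widehat\alpha(y)\,y\cdot\xi_0\,dy\in\mathcal A.
\end{align*}
The opposite inclusion follows by interchanging the roles of $X/R$ and $Y$.

Lemmas~\ref{lem:nested}--\ref{lem:jacquet} and Proposition~\ref{prop:compose} were deduced from Lemma~\ref{lem:move}, from (Z3), and from vanishing for diagrams with a long row. The coefficients of $\rho_c(\tau)$ vanish for diagrams with a row longer than $k$, because this is so at one finite place. Consequently these statements hold for $\rho_c(\tau)$, as equalities of spaces of functions.

\begin{theorem}\label{thm:descent}
For all $c\geq1$, $J_{k-1,kc}(\rho_{(k-1)c}(\tau))=\rho_c(\tau^\vee)\otimes\omega_\tau$.
\end{theorem}
\begin{proof}
Denote the left hand side by $\mathcal X_c$. Its elements have uniform moderate growth and a unitary central character, and it is stable under convolution by Schwartz functions. At a finite place $v$, it is a sum of quotients of $J_{k-1,kc}(\rho_{(k-1)c}(\tau_v))$.

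By Lemma~\ref{lem:jacquet}, $\mathcal X_1$ is cuspidal, so it lies in the cuspidal $L^2$-space. By Proposition~\ref{prop:compose} and Lemma~\ref{lem:full}, it has a nonzero Whittaker coefficient. For almost all $v$ we have $\tau_v=\chi_1\times\cdots\times\chi_k$ with characters $\chi_i$, and $\rho_{k-1}(\tau_v)=\zeta(((\chi_i,k-1))_i)$. By Lemma~\ref{lem:product} the local module at such a place is the irreducible representation $\tau_v^\vee\otimes\omega_{\tau_v}$. Strong multiplicity one and (G2) now give $\mathcal X_1=\tau^\vee\otimes\omega_\tau$.

Let $c>1$. The local modules have no Whittaker functional, by Proposition~\ref{prop:compose}, so $\mathcal X_c$ is orthogonal to all cusp forms. By Lemma~\ref{lem:jacquet}, its constant terms of type $(n',n'')$ vanish unless $k\mid n'$, and are otherwise given by \eqref{eq:Xc} with $d=k$. By induction on $c$, $\mathcal X_c$ is nonzero and satisfies the conditions of (G1) for $\tau^\vee\otimes\omega_\tau$. We conclude using (G2).
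\end{proof}

\subsection{The supercuspidal case}
We return to the local field $F$.

\begin{proposition}\label{prop:dual}
For every irreducible supercuspidal representation $\tau$ of $\GL_d$, $\widetilde\tau\cong\tau^\vee$.
\end{proposition}
\begin{proof}
The assertion is invariant under twisting, so we may assume $\tau$ is unitary and $d\geq2$. By \cite[Proposition~5.1]{Sh}, $\tau$ is the component at some place $v$ of a cuspidal representation over a number field. The corresponding space $\mathcal X_1$ is, as a representation of $\GL_d(F)$, a sum of quotients of $\widetilde\tau\otimes\omega_\tau$, which is irreducible by Lemma~\ref{lem:one}. By Theorem~\ref{thm:descent} it is also a nonzero sum of copies of $\tau^\vee\otimes\omega_\tau$.
\end{proof}

\section{Duality and its consequences}

\subsection{The duality theorem}
Let $\m=((\tau_i,\ell_i))_i$, $k=k(\m)$ and $N=\sum_id_i\ell_i$. For an integer $b$ put
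\begin{align*}
\m^\flat_b=((\tau_i^\vee,b-\ell_i))_i.
\end{align*}
Let $\lambda=(\lambda_1,\ldots,\lambda_b)$ be a partition of $N$ with $k\geq\lambda_1\geq\cdots\geq\lambda_b\geq0$, having $m_j$ parts equal to $j$. Put $\lambda^\flat=(k-\lambda_b,\ldots,k-\lambda_1)$. Matching the parts $j$ of $\lambda$ with the parts $k-j$ of $\lambda^\flat$ identifies both $G_\lambda$ and $G_{\lambda^\flat}$ with the Levi subgroup $\prod_{j=0}^k\GL_{m_j}$ of $\GL_b$. We restrict the character $\omega_\m$ of $\GL_b$ to this subgroup.

\begin{theorem}\label{thm:duality}
If $b\geq\ell_i$ for all $i$, then as representations of $G_\lambda$,
\begin{align*}
J_\lambda(Z(\m))\cong J_{\lambda^\flat}(Z(\m^\flat_b))\otimes\omega_\m.
\end{align*}
Likewise, if $\tau$ is an irreducible unitary cuspidal representation of $\GL_k(\A)$ and $N=kc$, then $J_\lambda(\rho_c(\tau))=J_{\lambda^\flat}(\rho_{b-c}(\tau^\vee))\otimes\omega_\tau$ as spaces of functions on $G_\lambda(\A)$.
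\end{theorem}
\begin{proof}
If $k=1$ or $N=0$ this is Lemma~\ref{lem:full}, so assume $k\geq2$ and $N\geq1$. Put $\omega=\omega_\m$, $\n=\m^\flat_N$ and $\Omega=Z(\n)$. Order both $\m$ and $\n$ by decreasing exponents of their supercuspidal entries, so that the two orders are opposite. By Lemma~\ref{lem:product} and Proposition~\ref{prop:dual}, the exact functor $J_{k-1,N}$ takes $\zeta(\n)$ to $\zeta(\m)\otimes\omega^{-1}$, and $\zeta(\n^\op)$ to $\zeta(\m^\op)\otimes\omega^{-1}$. It does not vanish on $\Omega$, by \eqref{eq:wf}, because $\mu(\n)$ has at most $N$ parts. Hence by (Z1),
\begin{align}\label{eq:descent}
J_{k-1,N}(\Omega)\cong Z(\m)\otimes\omega^{-1}.
\end{align}

Put $V'=\oplus_{j\geq1}[1,k-j]\otimes F^{m_j}$ and $b'=b-m_0$. The diagram $W_\lambda$ is the sum of $V'$ and $N-b'$ rows $[1,k]$. Apply $J_\lambda$ to \eqref{eq:descent}, and use Proposition~\ref{prop:compose} and Lemma~\ref{lem:full}. Writing $\omega_j$ for the character $\omega$ of $\GL_{m_j}$, we obtain
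\begin{align*}
J_\lambda(Z(\m))\otimes\prod_{j\geq1}\omega_j^{-j}\cong J_{V'}(Z(\m^\flat_{b'}))\otimes\prod_{j\geq1}\omega_j^{-(j-1)}.
\end{align*}
Again by Lemma~\ref{lem:full}, $J_{\lambda^\flat}(Z(\m^\flat_b))\cong J_{V'}(Z(\m^\flat_{b'}))\otimes\omega_0^{-1}$. This proves the local assertion. The global one follows in the same way, with Theorem~\ref{thm:descent} for $\tau^\vee$ in place of \eqref{eq:descent}.
\end{proof}

\subsection{An invariant pairing}

\begin{proposition}\label{prop:pairing}
Let $\tau$ be an irreducible unitary generic representation of $\GL_k$, and let $a,b,c$ be positive integers with $ab=kc$ and $a<k$. There is a nondegenerate $\GL_b$-equivariant bilinear pairing
\begin{align*}
J_{a,b}(\rho_c(\tau))\times J_{k-a,b}(\rho_{b-c}(\tau))\longrightarrow\omega_\tau.
\end{align*}
\end{proposition}
The case $a=c$, $b=k$, with $\tau$ supercuspidal, is the pairing proposed in \cite{NNS}.
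\begin{proof}
By Theorem~\ref{thm:duality} it suffices to find, for an irreducible $\pi$ and any $a\geq1$, a nondegenerate invariant pairing between $J_{a,b}(\pi)$ and $J_{a,b}(\pi^\vee)$. Let $P_j<\GL_{jb}$ be the standard parabolic subgroup of type $((j-1)b,b)$. For $j\geq2$ let $U$ be its unipotent radical, and $\chi$ be the restriction to $U$ of the character defining $J_{j,b}$. The stabilizer of $\chi$ in the Levi subgroup is $P_{j-1}$, and $J_{a,b}$ is the composition of the functors $J_{U,\chi}$ for $j=a,\ldots,2$. So we need only show that a nondegenerate invariant pairing between representations $\sigma,\sigma'$ of $P_j$ induces one between $J_{U,\chi}(\sigma)$ and $J_{U,\chi^{-1}}(\sigma')$. For $b=1$ compare \cite[3.7]{BZ}.

The orbit $\mathcal O$ of $\chi$ is open in the dual of $U$. The algebra $C_c^\infty(\mathcal O)$ acts on $\sigma$ through the Fourier transform, and $\sigma_0=C_c^\infty(\mathcal O)\sigma$ is compactly induced from the $(U,\chi)$-coinvariants. The same holds for $\sigma'$. The idempotents attached to a compact open subset of $\mathcal O$ and to its inverse are adjoint. Hence the pairing remains nondegenerate on $\sigma_0\times\sigma_0'$, and only pairs the fiber at a character with the fiber at its inverse. By Frobenius reciprocity it is the integral over $\mathcal O$ of the translates of a pairing between the fibers at $\chi$ and $\chi^{-1}$. The latter transforms under $P_{j-1}$ by $\delta_U$, so it is invariant on the normalized modules. A nonzero radical would induce a nonzero radical in $\sigma_0$ or $\sigma_0'$.
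\end{proof}

\subsection{Modules of finite length}
Let $\pi=Z(\m)$ be an irreducible representation, written with all $\ell_i>0$, and put $\mu=\mu(\m)$. By \eqref{eq:wf}, $J_\lambda(\pi)\neq0$ exactly when $\lambda\leq\mu$. Here $\lambda$ is not padded with zeros.

\begin{theorem}\label{thm:length}
Let $\lambda\leq\mu$. Then $J_\lambda(\pi)$ is either irreducible or of infinite length. More precisely, write $\lambda=(a^b,\lambda')$, where the parts of $\lambda'$ are smaller than $a$.
\begin{enumerate}
\item If $\mu_1+\cdots+\mu_b>ab$, the length is infinite.
\item Suppose $\mu_1+\cdots+\mu_b=ab$. Cut from the upper end of each segment a piece of length $\min(\ell_i,b)$. Let $\m''$ consist of these pieces and $\m'$ of what remains. Then up to a positive character, $J_\lambda(\pi)\cong J_{\lambda'}(Z(\m'))\otimes J_{a,b}(Z(\m''))$.
\item Suppose $\lambda=(a^b)$ and $\mu_b\geq a-1$. Let $\m_0$ consist of the segments of length $b$, and $\m_1$ of the others. Then $J_{a,b}(\pi)\cong Z(\m_1)\otimes\omega_{\m_0}$. If $\m_1$ is empty, $Z(\m_1)$ stands for the trivial representation of $\GL_b$.
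\item If $\lambda=(a^b)$ and $\mu_1=a+1$, then $J_{a,b}(\pi)\cong Z(\m^\flat_b)\otimes\omega_\m$.
\item If $\lambda=(a^b)$, $\mu_1\geq a+2$ and $\mu_b\leq a-2$, the length is infinite.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion follows from (1)--(5), by induction on the number of distinct parts of $\lambda$.

For (1) and (5) we use the following observation. Let $F^*$ act on a vector group $R$ by scaling. If $F^*$ acts locally finitely on a representation of $F^*\ltimes R$, then $R$ acts trivially. Indeed, a finite dimensional $F^*$-stable subspace is fixed by an open subgroup of $R$, hence by all its dilates. Also recall that the center of a reductive group acts locally finitely on representations of finite length. Finally put $v_j=\sum_{i\leq j}(\mu_i-\lambda_i)\geq0$. This is a concave function of $j$ along each run of equal parts of $\lambda$.

(1) Let $a'$ be the largest part of $\lambda'$ and $b'$ its multiplicity. Since $v_b>0$, concavity gives $v_j\geq1$ for $1\leq j<b+b'$. So $\lambda^+\leq\mu$, where $\lambda^+$ is obtained by replacing a pair of parts $a,a'$ by $a+1,a'-1$. Realize $\lambda$ by the nested diagram $V$ whose rows of lengths $a$ and $a'$ start in degree $1$, and whose other rows start in degree $2$. Apply Lemma~\ref{lem:move} with $M$ a single row $[1,a]$, and with $\varphi$ taking the generator of one row $[1,a']$ to that of $M$. In $V^\varphi$ these two rows become $[1,a+1]\oplus[2,a']$. Thus $V^\varphi$ is nested of type $\lambda^+$, and $J_{V^\varphi}(\pi)\neq0$. It follows that $\Hom(M,[1,a'])$ acts nontrivially on $J_V(\pi)$. This group is scaled by the center of $\GL_{b'}$, so the length is infinite.

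(5) Here $a,b\geq2$ and $v_j\geq2$ for $1\leq j<b$, that is, $(a+2,a^{b-2},a-2)\leq\mu$. By Lemma~\ref{lem:move}, $r_{b-1,1}(J_{a,b}(\pi))=J_{V'\oplus M}(\pi)$, with $V'=[1,a]\otimes F^{b-1}$ and $M=[2,a+1]$. Apply the lemma once more, with $\varphi\neq0$ placed in degree $2$. The resulting diagram $[1,a+2]\oplus[1,a]^{\oplus(b-2)}\oplus[3,a]$ is nested, so its module is nonzero. Hence $\Hom(M,V')$ acts nontrivially, and it is scaled by $\Aut(M)=\GL_1$. Therefore $r_{b-1,1}(J_{a,b}(\pi))$ has infinite length, and so does $J_{a,b}(\pi)$.

(4) This is Theorem~\ref{thm:duality}, with $k=a+1$ and $\lambda^\flat=(1^b)$.

(3) All $\ell_i$ are at most $b$, and $e=k(\m_0)=\mu_b$ equals $a-1$ or $a$. If $e=0$ then $a=1$ and there is nothing to prove. Otherwise, $Z(\m_0)$ is a representation of $\GL_{eb}$ of width at most $e$. The only subdiagram of $[1,a]\otimes F^b$ of dimension $eb$ with no row longer than $e$ is $[a-e+1,a]\otimes F^b$. By Lemmas~\ref{lem:induced} and \ref{lem:full},
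\begin{align*}
J_{a,b}(Z(\m_0)\times Z(\m_1))\cong J_{a-e,b}(Z(\m_1))\otimes\omega_{\m_0}=Z(\m_1)\otimes\omega_{\m_0}.
\end{align*}
This is irreducible, and by (Z2) it has $J_{a,b}(\pi)\neq0$ as a subquotient.

(2) Let $M=[1,a]\otimes F^b$ and let $V'$ be the sum of the other rows $[1,\lambda_i]$. Suppose $W$ is an extension of $V'$ by $M(t)$ with $J_W(\pi)\neq0$. It has at least $b$ rows of length at least $a$, and by \eqref{eq:wf} its $b$ longest rows have total length at most $ab$. So $f^a=0$ on $W$, and the extension splits. By Lemma~\ref{lem:separate}, $J_\lambda(\pi)$ is a positive twist of $\mathcal J(r(\pi))$, where $\mathcal J=J_{\lambda'}\otimes J_{a,b}$ and $r=r_{\dim V',ab}$.

Order $\m$ by decreasing exponents of the upper ends $\tau_i\nu^{(\ell_i-1)/2}$. The nonempty segments of $\m'$ and of $\m''$ are then ordered in the same way. By the geometric lemma and \eqref{eq:segment}, $r(\zeta(\m))$ is filtered by representations $\zeta(\n')\otimes\zeta(\n'')$, where $\n''$ consists of upper pieces of the segments, of total size $ab$. If one of these pieces is longer than $b$, then $J_{a,b}(\zeta(\n''))=0$ by \eqref{eq:wf} and (Z2). Otherwise $\n''=\m''$, because $\sum_id_i\min(\ell_i,b)=\mu_1+\cdots+\mu_b=ab$. The same argument applies to $\m^\op$.

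Pass to the quotient of the category of representations of finite length by the kernel of $\mathcal J$. There $r(\pi)$ is a nonzero subobject of $\zeta(\m')\otimes\zeta(\m'')$, and a quotient of $\zeta((\m')^\op)\otimes\zeta((\m'')^\op)$. The object $\sigma=Z(\m')\otimes Z(\m'')$ is nonzero in this category, since $\mu(\m'')=(\mu_1,\ldots,\mu_b)$ and $\mu(\m')=(\mu_{b+1},\ldots)\geq\lambda'$. Subobjects and quotients lift to the original category. So $\sigma$ is still the socle of the first tensor product, occurs there once, and is the cosocle of the second. Hence $r(\pi)\cong\sigma$ in the quotient category, and $\mathcal J(r(\pi))\cong\mathcal J(\sigma)$.
\end{proof}

\begin{example}
Let $\tau$ be an irreducible unitary generic representation of $\GL_k$ and $ab=kc$. Then $J_{a,b}(\rho_c(\tau))$ is zero for $a>k$, irreducible for $a\in\{1,k-1,k\}$, and of infinite length for $1<a<k-1$.
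\end{example}

\subsection{Division algebras}
Let $D$ be a central division algebra of degree $d\geq2$ over $F$. Characters of $F^*$ are now composed with the reduced norm. Let $\tau$ be an irreducible representation of $D^*$ whose Jacquet--Langlands transfer to $\GL_d$ is supercuspidal. Define the representation $\rho_c(\tau)$ of $\GL_c(D)$ as the irreducible subrepresentation of $\tau\nu^{(1-c)/2}\times\cdots\times\tau\nu^{(c-1)/2}$. Its Jacquet modules $r_{c',c''}$ are given by the right hand side of \eqref{eq:segment}, see \cite{T2}. The Whittaker module $\Wh(\pi)$ of a representation $\pi$ of $\GL_c(D)$ is a representation of $D^*$, taken to be trivial for $\rho_0(\tau)$.

\begin{theorem}\label{thm:division}
For $0\leq c\leq d$, $\Wh(\rho_{d-c}(\tau))\cong\Wh(\rho_c(\tau^\vee))\otimes\omega_\tau$. In particular, $\Wh(\rho_{d-1}(\tau))\cong\tau^\vee\otimes\omega_\tau$.
\end{theorem}
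\begin{proof}
We may assume $\tau$ is unitary. Put $\omega=\omega_\tau$. We use diagrams of right $D$-spaces and the reduced trace, so that $\Wh=J_{c,1}$. Lemmas~\ref{lem:move}--\ref{lem:separate}, \ref{lem:jacquet} and \ref{lem:induced}, the first assertion of Lemma~\ref{lem:full} and Proposition~\ref{prop:compose} hold with the same proofs. The only change is that the exponents of $\nu$ in modulus characters are multiplied by $d$. In particular $\Wh(\pi_1\times\pi_2)=\Wh(\pi_1)\otimes\Wh(\pi_2)$.

By Cai \cite[Theorem~1.1]{Cai}, $\rho_{nd}(\tau)$ has no degenerate Whittaker model for an orbit which is not dominated by $(d^n)$, and $\Wh(\rho_d(\tau))$ is one dimensional. By \eqref{eq:segment}, every $\rho_c(\tau)$ then has width at most $d$. The same theorem asserts that the global counterpart of $\rho_d(\tau)$ has a nonzero Whittaker coefficient. Globalize $D$ and the transfer of $\tau$. At the split finite places this coefficient transforms by the central character, by Lemma~\ref{lem:full}. By weak approximation it does so at all places. Hence $\Wh(\rho_d(\tau))=\omega$, which is the case $c=0$. The proof of Lemma~\ref{lem:full} now gives $J_{V'\oplus[1,d]}(\rho_n(\tau))\cong J_{V'}(\rho_{n-d}(\tau))\otimes\omega$.

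For $1\leq c\leq d$ put $X_c=J_{d-1,c}(\rho_{(d-1)c}(\tau))$. By Lemma~\ref{lem:jacquet} and Proposition~\ref{prop:compose},
\begin{align}\label{eq:division}
r_{c',c''}(X_c)\cong X_{c'}\nu^{-c''/2}\otimes X_{c''}\nu^{c'/2},\qquad \Wh(X_c)\cong\Wh(\rho_{d-c}(\tau))\otimes\omega^{c-1}.
\end{align}
Supercuspidal representations of $\GL_c(D)$ are generic and $\Wh(X_c)$ is finite dimensional, so by induction each $X_c$ has finite length. Since $\dim\Wh(X_d)=1$, $X_d$ has exactly one generic constituent.

The representation $\rho_d(\tau)$ embeds in $\rho_j(\tau\nu^{(j-d)/2})\times\rho_{d-j}(\tau\nu^{j/2})$. Hence $\rho_j(\tau)$ is generic for $j\leq d$. For $j=d-1$ we get $\omega\subset X_1\otimes\tau$. So $\tau'=\tau^\vee\otimes\omega$ occurs in $X_1$, say $e\geq1$ times. By \eqref{eq:division}, $\rho_c(\tau')$ occurs $e^c$ times in $X_c$. Since $\rho_d(\tau')$ is generic, $e=1$.

Suppose some $X_j$ has a supercuspidal constituent $\kappa\not\cong\tau'$. It is not a twist of $\tau'$ by a real power of $\nu$, since the central characters are unitary. By \eqref{eq:division}, $r_{d-j,j}(X_d)$ has the constituent $\rho_{d-j}(\tau'\nu^{-j/2})\otimes\kappa\nu^{(d-j)/2}$. The two factors are supported on different cuspidal lines. So their product is irreducible, and is the only irreducible representation with this constituent in its Jacquet module (\cite{T2}). It is a second generic constituent of $X_d$, which is impossible.

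Thus $X_1=\tau'$, and $X_j$ has no supercuspidal constituent for $2\leq j\leq d$. As in the proof of Lemma~\ref{lem:one}, $X_c\cong\rho_c(\tau')$. Therefore $\Wh(X_c)\cong\Wh(\rho_c(\tau^\vee))\otimes\omega^c$, and the theorem follows from \eqref{eq:division}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BZ} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 441--472.
\bibitem{Cai} Y. Cai, \emph{Quaternionic Speh representations}, Doc. Math. \textbf{28} (2023), 903--937.
\bibitem{CFGiK} Y. Cai, S. Friedberg, D. Ginzburg and E. Kaplan, \emph{Doubling constructions and tensor product $L$-functions: the linear case}, Invent. Math. \textbf{217} (2019), 985--1068.
\bibitem{CFGoK} Y. Cai, S. Friedberg, D. Gourevitch and E. Kaplan, \emph{The generalized doubling method: $(k,c)$ models}, Proc. Amer. Math. Soc. \textbf{151} (2023).
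\bibitem{Deng} T. Deng, \emph{A degenerate Whittaker criterion for $\GL_{2n}$}, arXiv:2607.01598.
\bibitem{DM} J. Dixmier and P. Malliavin, \emph{Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math. (2) \textbf{102} (1978), 307--330.
\bibitem{GJ} N. Genra and T. Juillard, \emph{Reduction by stages for finite $W$-algebras}, arXiv:2212.06022.
\bibitem{GRS} D. Ginzburg, S. Rallis and D. Soudry, \emph{The descent map from automorphic representations of $\GL(n)$ to classical groups}, World Scientific, 2011.
\bibitem{GGS} R. Gomez, D. Gourevitch and S. Sahi, \emph{Generalized and degenerate Whittaker models}, Compos. Math. \textbf{153} (2017), 223--256.
\bibitem{HV} C. Harshitha and C.~G. Venketasubramanian, \emph{Structure of twisted Jacquet modules of principal series representations of $\GL_{2n}(F)$}, arXiv:2512.24737.
\bibitem{Hou} A.~X. Hou, \emph{Twisted Jacquet modules and induction from Speh representations}, arXiv:2610.12221.
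\bibitem{MW1} C. M{\oe}glin and J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. \textbf{196} (1987), 427--452.
\bibitem{MW2} C. M{\oe}glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989), 605--674.
\bibitem{MW3} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge University Press, 1995.
\bibitem{Mor} S. Morgan, \emph{Quantum Hamiltonian reduction of $W$-algebras and category $\mathcal O$}, arXiv:1510.07352.
\bibitem{NNS} S. Nadimpalli, P. Narayanan and M. Sheth, \emph{Twisted Jacquet modules of Speh representations of $\GL_2(D)$: the cubic case}, arXiv:2612.21050.
\bibitem{Sh} F. Shahidi, \emph{A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. (2) \textbf{132} (1990), 273--330.
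\bibitem{T1} M. Tadi\'c, \emph{Classification of unitary representations in irreducible representations of general linear group (non-Archimedean case)}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 335--382.
\bibitem{T2} M. Tadi\'c, \emph{Induced representations of $\GL(n,A)$ for $p$-adic division algebras $A$}, J. Reine Angew. Math. \textbf{405} (1990), 48--77.
\bibitem{W} N.~R. Wallach, \emph{Real reductive groups II}, Academic Press, 1992.
\bibitem{Z} A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 165--210.
\end{thebibliography}

\end{document}
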